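\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\title{The Cooper--Spencer unimodality conjecture\\ holds in low and fails in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper and Spencer conjectured that the probability of finding simple random walk on $\IZ^d$ at a given site is a unimodal function of time, and they verified this for $d\le 2$. We prove the conjecture for $3\le d\le 6$ and disprove it for every $d\ge 90$. The counterexample is the site $\lfloor 3d/5\rfloor e_1$, where the probability passes through a dip that is exponentially deep in $d$. In every dimension, we show that unimodality holds at all sites of Euclidean norm at least $d$, which is optimal up to a constant factor. The proofs combine Li--Yau type differential inequalities for the heat kernel of $\IZ$ with an inequality for sums of Bernoulli variables which transfers them to discrete time.
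\end{abstract}

\tableofcontents

\section{Introduction}

In 2004, Cooper and Spencer showed that Propp's rotor-router machine on $\IZ^d$ follows the expected distribution of simple random walk with bounded error \cite{CS}. The error is a sum of alternating series in time, and such series are easy to control when their terms rise and fall only a few times. This led them to three conjectures. Let $p_n(v)$ be the probability that the walk started at the origin is at $v$ after $n$ steps. Their third conjecture \cite[Conjecture 3]{CS} asserts that, for all $d$ and all $v\in\IZ^d$,
\begin{equation}\label{conj}
n\longmapsto p_n(v)\quad\text{is unimodal along the times } n\equiv |v|_1 \pmod 2.
\end{equation}
They proved \eqref{conj} for $d=1$ and $d=2$, where $p_n(v)$ is given by a product of binomial coefficients, and left the case $d\ge3$ open.

Related unimodality properties were subsequently used to study the Propp machine on $\IZ$ by Cooper, Doerr, Spencer and Tardos \cite{CDST}, and on $\IZ^2$ by Doerr and Friedrich \cite{DF}. In 2010, Friedrich, Gairing and Sauerwald proved a unimodality theorem for the transition probabilities of the lazy walk on the hypercube, by projecting the walk onto a path \cite{FGS}. We are not aware of an earlier proof or disproof of \eqref{conj} in any dimension $d\ge3$.

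It turns out that the answer depends on the dimension. With $|v|$ denoting the Euclidean norm, our results are
\begin{eqnarray}
d\le 6 &\Longrightarrow& \text{\eqref{conj} holds at every } v,\label{res1}\\
|v|\ge d &\Longrightarrow& \text{\eqref{conj} holds at } v,\label{res2}\\
d\ge 90 &\Longrightarrow& \text{\eqref{conj} fails at } v=\lfloor 3d/5\rfloor e_1\label{res3}
\end{eqnarray}
(Theorems \ref{Tlow}, \ref{Tfar} and \ref{Tcounter}). Thus the conjecture is false as stated, although it has only finitely many exceptions in each dimension. By \eqref{res3}, the radius in \eqref{res2} has the right order. We do not determine the first dimension in which the conjecture fails. It lies between $7$ and $90$.

The mechanism is visible in continuous time. The Gaussian kernel $g_t$ on the line satisfies $t\partial_t\log g_t\ge-1/2$, a special case of the Li--Yau inequality \cite{LY}, and the left hand side is non-increasing in $t$. The second property is inherited by products, and it implies unimodality in time. The heat kernel $q_t$ of $\IZ$ has both properties at every site except the origin. There, $t\partial_t\log q_t(0)$ falls to about $-0.609$ and then climbs back to $-1/2$. At a site with many vanishing coordinates these small defects add up, and one large coordinate can be tuned so that the time derivative changes sign three times. In low dimensions, we show that the non-zero coordinates outweigh the defects. The required estimates are proved in Section \ref{Sheat} by comparison arguments for a Riccati equation. This is a standard method for ratios of Bessel functions, see for example Segura \cite{Seg}.

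Unimodality in continuous time does not by itself give unimodality in discrete time, since Poissonization can remove oscillations. To pass to discrete time, we use that the number of backward steps of a continuous time bridge is a sum $K$ of independent Bernoulli variables. For such sums, we prove in Section \ref{Sbern} that
\[
\IP(K=k-1)=\IP(K=k)\quad\Longrightarrow\quad
\frac{\IP(K=k)}{\IP(K=k+1)}\ge 1+\frac1{\operatorname{Var}K-(k-\IE K)^2}.
\]
This is a second order companion of Darroch's theorem \cite{Dar}, which gives $0\le k-\IE K\le1$ in the same situation. Darroch's theorem suffices for \eqref{res3}, while \eqref{res1} and \eqref{res2} rely on the displayed inequality.

\section{Basics}

We fix $d\ge1$ and $v\in\IZ^d$, and we write $\nu_i:=|v_i|$ and $\ell:=\nu_1+\dots+\nu_d$. The walk moves to each of its $2d$ neighbors with probability $1/(2d)$. It can be at $v$ exactly at the times $n=\ell+2k$ with $k\ge0$. The letters $n$ and $k$ are always related in this way.

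\begin{defn}[Unimodal sites and valleys]
The site $v$ is \emph{unimodal} if the sequence $(p_{\ell+2k}(v))_{k\ge0}$ is non-decreasing up to some index and non-increasing afterwards. A time $n=\ell+2k$ with $k\ge1$ is a \emph{valley} of $v$ if
\[
p_n(v)\le p_{n-2}(v)\quad\text{and}\quad p_n(v)\le p_{n+2}(v).
\]
\end{defn}

Since $p_n(v)\to0$, a site without valleys is unimodal. The origin is unimodal because
\[
p_{2k}(0)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\Big(\frac1d\sum_i\cos\xi_i\Big)^{2k}d\xi
\]
decreases in $k$.

\begin{defn}[Logarithmic derivatives]
For an integer $\nu\ge0$ and $t>0$, let
\[
F_\nu(z):=\sum_{j\ge0}\frac{z^j}{j!\,(j+\nu)!},\qquad I_\nu(t):=(t/2)^\nu F_\nu(t^2/4).
\]
So $I_\nu$ is the modified Bessel function, and $e^{-t}I_\nu(t)$ is the heat kernel of $\IZ$ with jump rate one. We put
\[
y_\nu:=\frac{tI_\nu'}{I_\nu},\qquad w_\nu:=y_\nu',\qquad u_\nu:=y_\nu-t+\frac12,\qquad x_\nu:=1-w_\nu=-u_\nu',
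\]
and $Y:=y_{\nu_1}+\dots+y_{\nu_d}$.
\end{defn}

The two properties of the Gaussian kernel mentioned in the introduction correspond to $u_\nu\ge0$ and $x_\nu\ge0$.

\begin{defn}[The times $t_k$]
Write $F(z):=\prod_iF_{\nu_i}(z)=\sum_kc_kz^k$. For $k\ge1$, we set
\[
t_k:=2\sqrt{c_{k-1}/c_k}.
\]
\end{defn}

A path to $v$ makes, in the $i$-th coordinate, $j_i$ steps in one direction and $j_i+\nu_i$ steps in the other, where $\sum_ij_i=k$. Hence $p_n(v)=n!\,c_k/(2d)^n$, and therefore
\begin{equation}\label{ratio}
\frac{p_n(v)}{p_{n-2}(v)}=\frac{n(n-1)}{d^2t_k^2}.
\end{equation}

\begin{defn}[Bernoulli sums]
A \emph{Bernoulli sum} is a random variable $K=\sum_{i\ge1}\xi_i$, where the $\xi_i\in\{0,1\}$ are independent and the numbers $a_i:=\IP(\xi_i=1)$ lie in $(0,1)$ and are summable.
\end{defn}

\begin{lemma}[Bernoulli representation]\label{Lrep}
Let $t>0$ and $z=t^2/4$. Then $P(j):=c_jz^j/F(z)$ is the law of a Bernoulli sum $K$, and
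\[
\ell+2\,\IE K=Y(t),\qquad 4\operatorname{Var}K=tY'(t).
\]
In particular, $Y'>0$ and $w_\nu>0$.
\end{lemma}

\begin{proof}
The product formula for Bessel functions \cite[\S15.41]{Wat} says that
\[
F_\nu(z)=\frac1{\nu!}\prod_{r\ge1}\Big(1+\frac{4z}{j_{\nu,r}^2}\Big),
\]
where $j_{\nu,r}$ are the positive zeros of $J_\nu$ and $\sum_rj_{\nu,r}^{-2}<\infty$. So the generating function $F(\zeta z)/F(z)$ of $P$ is a product of factors $1-a_i+a_i\zeta$ with summable $a_i\in(0,1)$. The mean and the variance are $z\partial_z\log F$ and $(z\partial_z)^2\log F$, and we have $t\partial_t=2z\partial_z$.
\end{proof}

\section{An inequality for Bernoulli sums}\label{Sbern}

At $t=t_k$, the law in Lemma \ref{Lrep} gives the same mass to $k-1$ and $k$. We first study Bernoulli sums with such a tie, and then translate the outcome into information on $t_k$ and $t_{k+1}$.

\subsection{Bernoulli sums with a tie}

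We use the following consequence of Newton's inequalities \cite[\S2.22]{HLP}. If a real polynomial $\sum_je_j\zeta^j$ has only real zeros, of any signs, then
\begin{equation}\label{newton}
e_j^2\ge e_{j-1}e_{j+1}\quad\text{for all }j.
\end{equation}
This passes to coefficientwise limits. In particular, the law of a Bernoulli sum is log-concave.

\begin{theorem}[Decay after a tie]\label{Ttie}
Let $K$ be a Bernoulli sum with law $P$, mean $\lambda$ and variance $\sigma^2$. Suppose $P(k-1)=P(k)$ for some $k\ge1$, and let $\theta:=k-\lambda$. Then
\begin{enumerate}[(1)]
\item $0\le\theta\le1$,
\item $\sigma^2>\theta^2$ and $\displaystyle\frac{P(k)}{P(k+1)}\ge1+\frac1{\sigma^2-\theta^2}$.
\end{enumerate}
\end{theorem}

Claim (1) is due to Darroch \cite{Dar}, and it is reproved below along the way. The starting point \eqref{stein} is the usual identity of Stein's method for sums of indicators, cf.\ \cite{Ehm}.

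\begin{proof}
Let $b_i:=1-a_i$ and $\omega_i:=a_ib_i$, so that $\sum_i\omega_i=\sigma^2$. All sums below converge absolutely. Let $P_i$ be the law of $K-\xi_i$ and $D_i(j):=P_i(j-1)-P_i(j)$. Conditioning on $\xi_i$ gives
\begin{eqnarray}
(j-\lambda)P(j)&=&\sum_i\IE\big[(\xi_i-a_i)\mathbf 1_{K=j}\big]\;=\;\sum_i\omega_iD_i(j),\label{stein}\\
P(j)-P(j+1)&=&a_iD_i(j)+b_iD_i(j+1).\label{diff}
\end{eqnarray}
We define
\[
C_i:=D_i(k)-D_i(k-1),\qquad C_i^+:=D_i(k+1)-D_i(k).
\]

We begin with (1). By \eqref{diff} with $j=k-1$, the tie yields $D_i(k)=a_iC_i$ and $D_i(k-1)=-b_iC_i$. If $C_i$ were negative, then $P_i(k-1)$ would be smaller than both $P_i(k-2)$ and $P_i(k)$, contrary to log-concavity. So $C_i\ge0$. From \eqref{stein} with $j=k$ and $j=k-1$, we get
\begin{equation}\label{weights}
\sum_i\omega_iC_i=P(k),\qquad\sum_i\omega_ia_iC_i=\theta P(k).
\end{equation}
Thus $\theta$ is a weighted average of the $a_i$, and (1) follows.

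For (2), we multiply \eqref{diff} with $j=k$ by $\omega_i$ and sum over $i$. With $R:=\sum_i\omega_i(\theta-a_i)C_i^+$, this gives
\begin{eqnarray*}
\sigma^2\big(P(k)-P(k+1)\big)&=&\sum_i\omega_i\big(\theta D_i(k)+(1-\theta)D_i(k+1)\big)+R\\
&\stackrel{\eqref{stein}}{=}&\theta^2P(k)+(1-\theta^2)P(k+1)+R.
\end{eqnarray*}
Equivalently,
\begin{equation}\label{main}
(\sigma^2-\theta^2)\big(P(k)-P(k+1)\big)=P(k+1)+R.
\end{equation}
Log-concavity and the tie give $0<P(k+1)\le P(k)$. So (2) follows from \eqref{main} once we know that $R\ge0$.

By \eqref{weights} and symmetrization,
\[
P(k)R=\sum_{i,l}\omega_i\omega_l(a_l-a_i)C_lC_i^+
=\sum_{i<l}\omega_i\omega_l(a_l-a_i)\big(C_lC_i^+-C_iC_l^+\big).
\]
Fix $i<l$ and write
\[
-(1-\zeta)^2\prod_{r\ne i,l}(b_r+a_r\zeta)=\sum_je_j\zeta^j.
\]
The numbers $C_i$ and $C_i^+$ are the coefficients of $\zeta^k$ and $\zeta^{k+1}$ in $-(1-\zeta)^2\sum_jP_i(j)\zeta^j$. Hence
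\[
C_i=b_le_k+a_le_{k-1},\qquad C_i^+=b_le_{k+1}+a_le_k,
\]
and the same holds with $i$ and $l$ exchanged. Multiplying out, we find
\[
(a_l-a_i)\big(C_lC_i^+-C_iC_l^+\big)=(a_l-a_i)^2\big(e_k^2-e_{k-1}e_{k+1}\big).
\]
This is non-negative by \eqref{newton}, and so $R\ge0$.
\end{proof}

\subsection{From continuous to discrete time}

\begin{corollary}[Position and spacing of the $t_k$]\label{Ctransfer}
For every $k\ge1$, there is $\theta\in[0,1]$ with $t_kY'(t_k)>4\theta^2$ and
\begin{eqnarray}
Y(t_k)&=&n-2\theta,\label{position}\\
\frac{t_{k+1}^2}{t_k^2}&\ge&1+\frac4{t_kY'(t_k)-4\theta^2}.\label{spacing}
\end{eqnarray}
\end{corollary}

\begin{proof}
For $t=t_k$, the law $P$ in Lemma \ref{Lrep} satisfies $P(k-1)=P(k)$ and $P(k)/P(k+1)=t_{k+1}^2/t_k^2$. Now apply Theorem \ref{Ttie}.
\end{proof}

\section{Differential inequalities for the heat kernel of $\IZ$}\label{Sheat}

We need two kinds of estimates. The first bounds $u_\nu$ in terms of $x_\nu$. The second says that neither of these quantities can be very negative. We omit the index $\nu$ when it is fixed.

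\subsection{The Riccati equation}

Bessel's equation for $I_\nu$ is equivalent to the first of the following identities, and the second is its derivative:
\begin{equation}\label{ric}
tw=t^2+\nu^2-y^2,\qquad tw'=2t-(2y+1)w.
\end{equation}
In terms of $u$ and $x$, they read
\begin{equation}\label{ricu}
tx=(2t-1)u+u^2+\frac14-\nu^2,\qquad tx'=2uw-2tx.
\end{equation}
The power series shows that $y\to\nu$ and $w/t\to1/(\nu+1)$ as $t\to0$. Since $w>0$, we obtain
\begin{equation}\label{ycrude}
\nu\le y_\nu(t)\le\sqrt{\nu^2+t^2}.
\end{equation}

\begin{lemma}[Comparison with the origin]\label{Lcomp}
For all $\nu\ge0$ and $t>0$, one has $y_\nu\ge y_0$ and $w_\nu\le w_0\le t$.
\end{lemma}

\begin{proof}
By \eqref{ric}, the function $I_\nu I_0(y_\nu-y_0)$ has derivative $\nu^2I_\nu I_0/t$, and it vanishes at zero. So $y_\nu\ge y_0$, which means that $I_\nu/I_0$ is non-decreasing. Next, \eqref{ric} gives $(tI_\nu^2w_\nu)'=2tI_\nu^2$. Therefore,
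\[
w_\nu(t)=\frac2t\int_0^ts\,\frac{I_\nu(s)^2}{I_\nu(t)^2}\,ds\le\frac2t\int_0^ts\,\frac{I_0(s)^2}{I_0(t)^2}\,ds=w_0(t).
\]
Finally, $tw_0=t^2-y_0^2\le t^2$.
\end{proof}

\begin{defn}
For $0\le x<1$ and $0<t\le\infty$, let
\[
\beta(x,t):=\frac1{1-x}-\frac{1-x/2}t.
\]
This function is increasing in both variables.
\end{defn}

\begin{lemma}[Estimate of $u$ by $x$]\label{Lux}
Let $\nu\ge0$ and $t>0$.
\begin{enumerate}[(1)]
\item If $x(t)\le0$, then $\nu=0$, $t\ge1$ and $\displaystyle u\le\frac{tx-1/4}{2t-1}$. For $\nu\ge1$, one also has $u>0$.
\item If $x(t)>0$, then $u\le tx\,\beta(x,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $u$ and $x$ are positive near $t=0$. Let $\nu\ge1$. At a first zero of $u$, \eqref{ricu} would give $tu'=-tx=\nu^2-1/4>0$, which is impossible. So $u>0$. At a first zero of $x$, we would have $tx'=2u>0$, which is impossible as well. Hence $x(t)\le0$ forces $\nu=0$. In this case $t\ge w\ge1$, and the bound in (1) follows from \eqref{ricu} by dropping $u^2$.

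By (1), every zero of $x$ satisfies $tx'=2u<0$. So, for every $\nu$, the set $\{x>0\}$ is an interval with left endpoint $0$. On this interval $0<w<1$, and we consider
\[
b:=\frac tw,\qquad\Psi:=b-y-1+\frac{w^2}2.
\]
From \eqref{ric}, we have $tw'=w(2b-2y-1)$, $tb'=2b(1-b+y)$ and $ty'=bw^2$. Consequently,
\[
t\Psi'+2(b-w^2)\Psi=w^2(1-w^2)\ge0.
\]
Let $\mu>0$ solve $t\mu'=2(b-w^2)\mu$. Then $\mu\Psi$ is non-decreasing. As $t\to0$, we have $b-w^2\to\nu+1$ and $\Psi\to0$, so $\mu\Psi\to0$. Thus $\Psi\ge0$, which gives
\[
u\le\frac tw-t-\frac{1-w^2}2=\frac{tx}{1-x}-x+\frac{x^2}2=tx\,\beta(x,t).\qedhere
\]
\end{proof}

\subsection{The defect at the origin}

The only numerical values of Bessel functions used in this paper are the following. They come from the power series and are correct to within $10^{-5}$.
\[
\begin{array}{c|cccc}
t&1.7&2&2.4&5\\\hline
I_0(t)&1.86396&2.27959&3.04926&27.23987\\
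I_1(t)&1.19635&1.59064&2.29812&24.33564
\end{array}
\]
Since $y_0=tI_1/I_0$ and $w_0=t-y_0^2/t$, they imply
\begin{gather}
u_0(1.7)>-0.109,\qquad y_0(2.4)>1.8,\qquad w_0(2.4)<1.037,\label{num1}\\
u_0(2)<-0.104,\qquad u_0(5)>-0.034.\label{num2}
\end{gather}

\begin{proposition}[Li--Yau type bounds]\label{Pdefect}
For all $\nu\ge0$ and $t>0$, one has
\begin{enumerate}[(1)]
\item $-x_\nu\le0.04$,
\item $u_\nu\ge-0.11$, that is, $t\partial_t\log(e^{-t}I_\nu(t))\ge-0.61$,
\item $-x_\nu\le0.22-0.3721/t$ if $t\ge0.61$,
\item $-tx_\nu\le0.12$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{Lcomp}, we may assume $\nu=0$. We use the following observation twice. Let $f\in C^1(0,\infty)$ be smaller than $M$ near zero, and suppose that $f'(t)$ has the sign of $t_*-t$ whenever $f(t)=M$. Then the closure of any component of $\{f>M\}$ contains $t_*$. So $f(t_*)<M$ implies $f\le M$ everywhere.

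For (1), take $f=w$ and $M=1.04$. Where $w=1.04$, we have $t\ge1.04$ and $y^2=t^2-1.04t$. By \eqref{ric}, $w'$ then has the sign of $t/1.04-1/2-y$, which is the sign of
\[
\Big(\frac t{1.04}-\frac12\Big)^2-y^2=\frac14+\frac{51}{650}t-\frac{51}{676}t^2.
\]
This polynomial has exactly one positive zero $t_*$, and $2.4<t_*<2.42$. At points of $[2.4,2.42]$ with $w\ge1.03$, \eqref{ric} and \eqref{num1} give $tw'\le4.84-4.6\cdot1.03$, so $w'\le0.05$. Hence $w(t_*)\le1.037+0.001<1.04$.

For (2), take $f=-u$ and $M=0.11$. Where $u=-0.11$, \eqref{ricu} gives $tf'=tx=0.3721-0.22t$. The zero $t_*$ of the right hand side lies in $(1.69,1.7)$. By (1) and \eqref{num1}, we have $f(t_*)<0.109+0.04\cdot0.01<0.11$.

Claim (2) says that $y\ge t-0.61$. For $t\ge0.61$, this yields $tw=t^2-y^2\le1.22t-0.3721$, which is (3).

Claim (4) follows from (1) for $t\le3$. It remains to check that $(-tx)'<0$ at every $t\ge3$ with $-tx=0.12$. At such a point, $tw=t+0.12$ and $y^2=t^2-t-0.12$. Moreover, $(-tx)'=2(t-1/2-yw)$ by \eqref{ric}. This is negative, because
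\[
(tyw)^2-t^2(t-1/2)^2=0.24t^3-0.5956t^2-0.0432t-0.001728>0
\]
for $t\ge3$.
\end{proof}

\section{Unimodality}\label{Suni}

At a valley, the ratio $t_{k+1}/t_k$ is small. By Corollary \ref{Ctransfer}, this forces $\sum_ix_{\nu_i}$ to be small, while $\sum_iu_{\nu_i}$ is close to $d/2$. We show that these two facts are incompatible with Section \ref{Sheat} if $d\le6$ or $|v|\ge d$.

\subsection{Preliminaries}

\begin{defn}
For $t>0$, let
\[
A(t):=\frac{dt+1/8}{dt+1}=1-\frac7{8(dt+1)},\qquad A(\infty):=1.
\]
The function $A(t)$ is increasing, and $A(t)/t=\frac1{8t}+\frac{7d}{8(dt+1)}$ is decreasing.
\end{defn}

\begin{lemma}[Constraints at a valley]\label{Lvalley}
Let $v\ne0$, and let $n=\ell+2k$ be a valley of $v$. Then $t:=t_k$ satisfies $t\ge0.61$. At this time $t$, one has
\begin{eqnarray}
t\sum_ix_{\nu_i}&\le&A(t),\label{v1}\\
\sum_iu_{\nu_i}&\le&\frac d2+0.56,\label{v2}\\
\sum_i\big(u_{\nu_i}-Btx_{\nu_i}\big)&\ge&\frac{d+1}2-BA(t)-\frac1{4B}\qquad\text{for all }B\ge\frac{10}9.\label{v3}
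\end{eqnarray}
\end{lemma}

\begin{proof}
Put $s:=dt$, $s_0:=\sqrt{n(n-1)}$ and $L:=(n+1)(n+2)$. Since $n\ge3$, we have $s_0\ge\sqrt6$. From $n-1/2=\sqrt{s_0^2+1/4}$, we get
\begin{equation}\label{ns}
\frac12\le n-s_0\le\frac12+\frac1{8s_0}<0.56.
\end{equation}
By \eqref{ratio}, the valley conditions are $\varepsilon:=s-s_0\ge0$ and $d^2t_{k+1}^2\le L$. Together with \eqref{spacing}, the latter shows that $s^2<L$ and
\[
s-t\sum_ix_{\nu_i}-4\theta^2=tY'(t)-4\theta^2\ge\varphi(s):=\frac{4s^2}{L-s^2}.
\]
The function $\varphi$ is convex on $[0,\sqrt L)$, and
\[
\varphi(s_0)=\frac{s_0^2}{n+1/2},\qquad\varphi'(s_0)=\frac{2s_0L}{(2n+1)^2}\ge1.9.
\]
The last bound is checked directly for $n=3,4$, and follows from $\varphi'(s_0)\ge s_0/2$ for $n\ge5$. By \eqref{ns},
\[
s_0-\varphi(s_0)=\frac{s_0(n+1/2-s_0)}{n+1/2}\le\frac{s_0+1/8}{s_0+1}\le A(t).
\]
Using $\varphi(s)\ge\varphi(s_0)+1.9\varepsilon$, we arrive at
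\begin{equation}\label{sumx}
t\sum_ix_{\nu_i}\le A(t)-4\theta^2-0.9\varepsilon.
\end{equation}
This contains \eqref{v1}. Next, \eqref{position} gives
\[
\sum_iu_{\nu_i}=Y(t)-s+\frac d2=\frac d2+(n-s_0)-2\theta-\varepsilon.
\]
With \eqref{ns}, this proves \eqref{v2}. Subtracting $B$ times \eqref{sumx}, and using $4B\theta^2-2\theta\ge-1/(4B)$ and $0.9B\ge1$, we obtain \eqref{v3}.

Finally, $x_{\nu_i}\ge1-t$ by Lemma \ref{Lcomp}. So \eqref{v1} and $s\ge\sqrt6$ yield
\[
1-t\le\frac{s+1/8}{s(s+1)}<0.31,
\]
and hence $t\ge0.61$.
\end{proof}

\begin{lemma}[Exclusion of valleys]\label{Lexcl}
In the setting of Lemma \ref{Lvalley}, suppose that $t\le T$, where $1<T\le\infty$, and that
\[
x_{\nu_i}\le X,\qquad-tx_{\nu_i}\le E\qquad\text{for all }i,
\]
where $0\le X<1$ and $E\ge0$. Then, for every $B\ge\max\{10/9,\beta(X,T)\}$,
\begin{equation}\label{Xi}
\frac{d+1}2\le\Xi:=BA(T)+\frac1{4B}+(d-1)\max\Big\{0,\;BE-\frac{E+1/4}{2T-1}\Big\}.
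\end{equation}
\end{lemma}

\begin{proof}
We bound the summands in \eqref{v3} by Lemma \ref{Lux}. Those with $x_{\nu_i}>0$ are non-positive. The others have $\nu_i=0$, so there are at most $d-1$ of them. With $e:=-tx_0\in[0,E]$, each of them is at most
\[
Be-\frac{e+1/4}{2T-1}\le BE-\frac{E+1/4}{2T-1}.\qedhere
\]
\end{proof}

\subsection{Main theorems}

\begin{theorem}[Unimodality in low dimensions]\label{Tlow}
If $d\le6$, then every site of $\IZ^d$ is unimodal.
\end{theorem}

\begin{proof}
The cases $d\le2$ are proved in \cite{CS}. Let $3\le d\le6$, and suppose that some $v\ne0$ has a valley. We work at the time $t\ge0.61$ of Lemma \ref{Lvalley}. Proposition \ref{Pdefect} gives
\[
-x_{\nu_i}\le\eta(t):=\min\Big\{0.04,\;\frac{0.12}t,\;0.22-\frac{0.3721}t\Big\}.
\]
By \eqref{v1}, it follows that
\begin{equation}\label{xmax}
x_{\nu_i}\le\frac{A(t)}t+(d-1)\eta(t)\qquad\text{for all }i.
\end{equation}
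We apply Lemma \ref{Lexcl} with the constants in the table below, where $T$ is the right endpoint of the range of $t$.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{range of }t&E&d&X&B&\Xi\le&(d+1)/2\\\hline
{[0.61,\,2.4]}&0.096&3&0.51&1.8&1.92&2\\
&&4&0.57&2.1&2.38&2.5\\
&&5&0.62&2.4&2.91&3\\
&&6&0.66&2.7&3.49&3.5\\\hline
{[2.4,\,4]}&0.12&3&0.453&1.65&1.99&2\\
&&4&0.51&1.9&2.46&2.5\\
&&5&0.55&2.1&2.93&3\\
&&6&0.593&2.3&3.45&3.5\\\hline
{[4,\,\infty)}&0.12&3&0.30&1.45&1.98&2\\
&&4&0.33&1.5&2.21&2.5\\
&&5&0.36&1.6&2.53&3\\
&&6&0.40&1.7&2.87&3.5
\end{array}
\]
In each range, $t\eta(t)\le E$. We now check that $X$ bounds the right hand side of \eqref{xmax}.

On $[2.1,2.4]$, on $[2.4,4]$ and on $[4,\infty)$, we bound $A(t)/t$ by its value at the left endpoint, and we bound $\eta$ by $0.04$, $0.04$ and $0.03$, respectively. This gives the listed values. On $[0.61,2.1]$, the right hand side of \eqref{xmax} is at most
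\[
\frac{A(t)-0.3721(d-1)}t+0.22(d-1).
\]
For $d\ge4$, the numerator is negative and increasing, so the maximum is attained at $t=2.1$. It is below $0.561$, $0.612$ and $0.66$ for $d=4,5,6$. For $d=3$, the bound $0.51$ is equivalent to
\[
\frac7{8(3t+1)}+0.07t\ge0.2558.
\]
By the arithmetic-geometric mean inequality, the left hand side is at least $2\sqrt{0.49/24}-0.07/3>0.26$.

Substituting the entries shows that $B\ge\beta(X,T)$ in every row, and gives the stated bounds for $\Xi$. All of them are smaller than $(d+1)/2$. This contradicts \eqref{Xi}, so there is no valley.
\end{proof}

\begin{theorem}[Unimodality at distant sites]\label{Tfar}
For every $d$, each site $v\in\IZ^d$ with $|v|\ge d$ is unimodal.
\end{theorem}

\begin{proof}
By Theorem \ref{Tlow}, we may assume $d\ge7$. Suppose that $v\ne0$ has a valley, and let $t$ be as in Lemma \ref{Lvalley}. We show that $|v|<d$.

We first bound $t$. By \eqref{v1} and Proposition \ref{Pdefect}(4), we have $tx_{\nu_i}\le1+0.12(d-1)$. If $t\ge2+0.24(d-1)$, then Lemma \ref{Lexcl} applies with $X=1/2$, $E=0.12$, $T=\infty$ and $B=2$. It gives
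\[
\frac{d+1}2\le2+\frac18+0.24(d-1),
\]
which is false for $d\ge7$. Therefore $0<2t-1<0.48d+2.52$.

At most $d-1$ of the numbers $u_{\nu_i}$ are negative, and all are at least $-0.11$. By \eqref{v2}, the positive ones have sum at most $0.61d+0.45$. Summing the first identity in \eqref{ricu} over the coordinates, we conclude that
\begin{eqnarray*}
|v|^2&=&(2t-1)\sum_iu_{\nu_i}+\sum_iu_{\nu_i}^2+\frac d4-t\sum_ix_{\nu_i}\\
&\le&(0.48d+2.52)(0.5d+0.56)+(0.61d+0.45)^2+0.0121d+\frac d4+0.12(d-1)\\
&\le&0.6121d^2+2.46d+1.5.
\end{eqnarray*}
The last expression is smaller than $d^2$ for $d\ge7$.
\end{proof}

\section{Counterexamples}

We now let the defects of $d-1$ vanishing coordinates add up. After treating discrete time, we record what the same estimates give in continuous time.

\subsection{A site on the axis}

We use the function
\[
G(t):=Y(t)-dt=\sum_iu_{\nu_i}(t)-\frac d2.
\]
By Proposition \ref{Pdefect}(1), it satisfies $G'\le0.04d$.

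\begin{theorem}[Failure of unimodality]\label{Tcounter}
Let $d\ge90$, $m:=\lfloor3d/5\rfloor$ and $v:=me_1$. Let $n_-\in\{2d+1,2d+2\}$ and $n_+\in\{5d-1,5d\}$ have the parity of $m$. Then
\[
p_{n_-}(v)<p_{n_--2}(v)\qquad\text{and}\qquad p_{n_+}(v)>p_{n_+-2}(v).
\]
In particular, $v$ is not unimodal.
\end{theorem}

\begin{proof}
For this site, $G=(d-1)(u_0-1/2)+y_m-t$. We have $m\ge54$ and $0.6d-0.8\le m\le0.6d$. So \eqref{ycrude} and \eqref{num2} give
\begin{eqnarray}
G(2)&\le&-0.604(d-1)+m+\frac2m-2\;<\;-1.7,\label{G2}\\
G(5)&\ge&-0.534(d-1)+m-5\;\ge\;0.066d-5.266\;>\;0.67.\label{G5}
\end{eqnarray}

Let $n=n_-$ and $s_0=\sqrt{n(n-1)}$. Then $2d<s_0<2d+1.5$, and hence $G(s_0/d)<-1.7+0.06$. By \eqref{ns}, which holds for every $n\ge3$, and by \eqref{position},
\[
Y(s_0/d)=s_0+G(s_0/d)<n-2\le Y(t_k).
\]
Since $Y$ is increasing, $dt_k>s_0$. Now \eqref{ratio} gives $p_n(v)<p_{n-2}(v)$.

For $n=n_+$, we have $5d-2<s_0<5d$, and hence $G(s_0/d)>0.67-0.08$. In the same way,
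\[
Y(s_0/d)>s_0+0.59>n\ge Y(t_k).
\]
So $dt_k<s_0$, and \eqref{ratio} gives $p_n(v)>p_{n-2}(v)$.
\end{proof}

\begin{example}
On $\IZ^{90}$, the site $v=(54,0,\dots,0)$ satisfies $p_{182}(v)<p_{180}(v)$ and $p_{448}(v)<p_{450}(v)$.
\end{example}

The next result shows that the conjecture does not even hold up to a factor that is subexponential in the dimension.

\begin{proposition}[Depth of the dip]
There is $c>0$ with the following property. For all large $d$ and $v=\lfloor3d/5\rfloor e_1$, there are times $n_1<n_2<n_3$ such that
\[
0<p_{n_2}(v)\le e^{-cd}\min\{p_{n_1}(v),p_{n_3}(v)\}.
\]
\end{proposition}

\begin{proof}
By \eqref{num2}, there are compact intervals $J_-\subset[1,3]$ and $J_+\subset[4,6]$ of positive length, independent of $d$, with $u_0\le-0.102$ on $J_-$ and $u_0\ge-0.05$ on $J_+$. By \eqref{ycrude}, we get $G\le-0.002d+1$ on $J_-$ and $G\ge0.05d-7$ on $J_+$.

By \eqref{position}, we have $n=dt_k+G(t_k)+2\theta$. So there is $\delta>0$ such that, for large $d$, the ratio \eqref{ratio} is at most $e^{-\delta}$ if $t_k\in J_-$, and at least $e^{\delta}$ if $t_k\in J_+$.

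Again by \eqref{position}, we have $t_k\in J_\pm$ whenever $Y(\min J_\pm)+2\le n\le Y(\max J_\pm)$. Since $Y'\ge(d-1)\min_{[1,6]}w_0$ on these intervals, each of the two conditions holds for at least $c'd$ consecutive values of $k$, with $c'>0$ independent of $d$. Thus $p_n(v)$ falls by a factor of at least $e^{c'\delta d}$ over one stretch of times, and rises by at least this factor over a later one. Let $n_1$ be the start of the first stretch, let $n_3$ be the end of the second, and let $n_2$ minimize $p_n(v)$ among the times of the same parity between them.
\end{proof}

\subsection{Continuous time}

Let $q_t(v):=\prod_ie^{-t}I_{\nu_i}(t)$ be the heat kernel of $\IZ^d$ with jump rate one in each coordinate. Then $t\partial_t\log q_t(v)=G(t)$. Since no transfer to discrete time is needed here, the positive result reaches further.

\begin{corollary}[The heat kernel of $\IZ^d$]
If $d\le20$, then $t\mapsto q_t(v)$ is unimodal for every $v\in\IZ^d$. If $d\ge90$, then it is not unimodal for $v=\lfloor3d/5\rfloor e_1$.
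\end{corollary}

\begin{proof}
The second claim follows from \eqref{G2} and \eqref{G5}. For the first, note that $q_t(0)$ is non-increasing by \eqref{ycrude}. For $v\ne0$, it suffices to show that $G'<0$ at every zero of $G$.

Suppose that $G(t)=0$ and $G'(t)\ge0$. Then $\sum_iu_{\nu_i}=d/2$ and $\sum_ix_{\nu_i}\le0$. By Proposition \ref{Pdefect}(1), we have $x_{\nu_i}\le0.04(d-1)\le0.76$ for all $i$. With $B:=\beta(0.76,\infty)=25/6$, Lemma \ref{Lux} and Proposition \ref{Pdefect}(4) give
\[
\frac d2\le\sum_i\big(u_{\nu_i}-Btx_{\nu_i}\big)\le0.12B(d-1)=\frac{d-1}2,
\]
a contradiction.
\end{proof}

\end{document}
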